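\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The discrete delay is the least stable]
{A one-page proof that the discrete delay is the least stable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bernard and Crauste proved that
$\dot x=-ax-b\int x(t-\tau)\,d\eta(\tau)$ is asymptotically stable
whenever the equation with a single delay equal to the mean of $\eta$ is.
We give a direct proof. The characteristic function of the critical
single-delay equation maps the first quadrant into a half-plane, and one
integration of this fact excludes all roots with nonnegative real part.
The proof needs only a finite mean, and it also settles the case of equality.
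\end{abstract}

\maketitle

\section{Introduction}

Let $a,b\in\mathbb R$, and let $\eta$ be a probability measure on
$[0,\infty)$ with finite mean $E=\int\tau\,d\eta(\tau)$. Consider
\begin{equation}\label{eq:dde}
\dot x(t)=-a\,x(t)-b\int x(t-\tau)\,d\eta(\tau),\qquad t\ge0,
\end{equation}
and its characteristic function
\[
D(\lambda)=\lambda+a+b\int e^{-\lambda\tau}\,d\eta(\tau),
\qquad \Re\lambda\ge0 .
\]
Asymptotic stability depends on $\eta$ only when $b>|a|$. In that case put
\[
E_*=\frac{\arccos(-a/b)}{\sqrt{b^2-a^2}} .
\]

\subsection*{Previous results}
Hayes \cite{Hayes} showed that for a single delay, $\eta=\delta_E$,
asymptotic stability is equivalent to $E<E_*$. Bernard, B\'elair and Mackey
\cite{BBM} conjectured that $E<E_*$ is sufficient for every $\eta$. The case
$a=0$ is due to Krisztin \cite{Kr}; see also \cite{VK}. Distributions
symmetric about their mean were treated in \cite{Mi,BBM,KK}, and Atay
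\cite{At} obtained a local result near a Hopf bifurcation.

The best previous result is that of Bernard and Crauste
\cite[Theorems 5.2 and 5.3]{BC}, which develops Bernard's preprint \cite{Be}.
They proved the conjecture under the assumption
\begin{equation}\label{eq:tail}
\int e^{\nu\tau}\,d\eta(\tau)<\infty\quad\text{for some }\nu>0 .
\end{equation}
Their proof uses Hayes' theorem and has four stages:
\begin{enumerate}
\item a continuation argument that moves an unstable root to the imaginary
axis (Proposition~1);
\item a constrained optimization over measures with two atoms
(Lemmas 4.2--4.4);
\item an iterative reduction from $n$ atoms to two (Theorem 4.5);
\item weak approximation of $\eta$ by atomic measures, with a perturbation
argument to keep the limiting roots off the imaginary axis (Lemma 5.1).
\end{enumerate}
The preprint \cite{Be} follows the same plan. I know of no other proof of
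the general statement.

\subsection*{What is new}
We replace all four stages, and the appeal to Hayes' theorem, by one calculus
inequality and one integration. They prove the following.

\begin{theorem}\label{thm:main}
Let $b>|a|$ and $E\le E_*$. Then $D$ has no zero with $\Re\lambda\ge0$,
unless $\eta=\delta_{E_*}$.
\end{theorem}

The main theorem of \cite{BC}, Theorem 5.2, is the case in which $E<E_*$ and
\eqref{eq:tail} holds. Theorem~\ref{thm:main} drops \eqref{eq:tail}, and it
shows that at the critical mean the single delay is the only distribution
that fails. The complete proof is Section~\ref{sec:proof}, which uses no
result from the theory of delay equations.

We also recover the full stability chart \cite[Theorem 5.3]{BC}. Let $x$ be
the solution of \eqref{eq:dde} with bounded continuous history
$\phi\colon(-\infty,0]\to\mathbb R$, and let $\|\phi\|=\sup|\phi|$. We call
\eqref{eq:dde} \emph{asymptotically stable} if there is a constant $C$ such
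that, for every $\phi$, we have $|x(t)|\le C\|\phi\|$ for $t\ge0$ and
$x(t)\to0$ as $t\to\infty$. We call it \emph{exponentially stable} if
$|x(t)|\le Ce^{-\gamma t}\|\phi\|$ for $t\ge 0$, with $C,\gamma>0$
independent of $\phi$.

\begin{theorem}\label{thm:chart}
\leavevmode
\begin{enumerate}
\item[(a)] Suppose that $a\ge|b|$ and $a+b>0$, or that $b>|a|$, $E\le E_*$
and $\eta\ne\delta_{E_*}$. Then \eqref{eq:dde} is asymptotically stable.
Under \eqref{eq:tail} it is exponentially stable.
\item[(b)] If $b>|a|$, $E\ge E_*$ and $\eta=\delta_E$, then \eqref{eq:dde}
is not asymptotically stable.
\item[(c)] If $a+b\le0$, then \eqref{eq:dde} is not asymptotically stable.
If $a+b<0$, it has an exponentially growing solution.
\end{enumerate}
In particular, if \eqref{eq:dde} is asymptotically stable for $\delta_E$,
then it is asymptotically stable for every $\eta$ with mean $E$.
\end{theorem}

In \cite{BC} the line $a+b=0$ is called unstable. This must be read as in
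(c), as the example $a=b=0$ shows. Theorem~\ref{thm:chart} follows from
Theorem~\ref{thm:main} by standard arguments, of the kind that \cite{BC}
quotes from the literature. We write them out in Section~\ref{sec:chart} for
completeness and claim no novelty for them.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put
\[
\theta=\arccos(-a/b)\in(0,\pi),\qquad
s=\frac{\sin\theta}{\theta},\qquad
k=\frac{s-\cos\theta}{\sin\theta}.
\]
Then $a=-b\cos\theta$, $\;bs=1/E_*$ and $0<s<1$. Since $s$ is the average of
the decreasing function $\cos$ over $[0,\theta]$, we have $s>\cos\theta$,
and so $k>0$. Define
\[
G(z)=sz-\cos\theta+e^{-z},\qquad L(z)=k\Re z+\Im z .
\]
The map $L$ is real-linear, and it is positive on $Q\setminus\{0\}$, where
$Q=\{z:\Re z\ge0,\ \Im z\ge0\}$.

\begin{lemma}\label{lem:key}
For $z\in Q$ we have $L(G(z))\ge0$, with equality only at $z=i\theta$.
\end{lemma}

\begin{proof}
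First let $z=iv$ with $v\ge0$, and write
\[
h(v)=L(G(iv))=sv-\sin v+k(\cos v-\cos\theta).
\]
On $(0,\pi)$ the function
\[
\frac{h'(v)}{\sin v}=\frac{s-\cos v}{\sin v}-k
\]
vanishes at $\theta$ and has derivative $(1-s\cos v)/\sin^2v>0$. Hence
$h(\theta)=0$ is the strict minimum of $h$ on $[0,\pi]$. For $v>\pi$, take
$w\in[0,\pi]$ with $\cos w=\cos v$. Then $w<v$ and $\sin w=|\sin v|$, so
$h(v)>h(w)\ge0$.

Now let $z=u+iv$ with $u>0$ and $v\ge0$. Directly from the definitions,
\[
L(G(z))=e^{-u}h(v)+(1-e^{-u})\,sv+k\bigl[su-(1-e^{-u})\cos\theta\bigr].
\]
The first two terms are nonnegative. The third is positive, because
$su>s(1-e^{-u})>(1-e^{-u})\cos\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $a=-b\cos\theta$ and $bs=1/E_*$, we have
\begin{equation}\label{eq:mix}
D(\lambda)=\Bigl(1-\frac{E}{E_*}\Bigr)\lambda
+b\int G(\lambda\tau)\,d\eta(\tau).
\end{equation}
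Suppose that $D(\lambda)=0$ and $\Re\lambda\ge0$. As
$D(\bar\lambda)=\overline{D(\lambda)}$, we may assume $\lambda\in Q$.
Applying $L$ to \eqref{eq:mix} gives
\[
0=\Bigl(1-\frac{E}{E_*}\Bigr)L(\lambda)
+b\int L(G(\lambda\tau))\,d\eta(\tau).
\]
Both terms are nonnegative, so both vanish. By Lemma~\ref{lem:key}, the
vanishing of the integral forces $\lambda\tau=i\theta$ for $\eta$-almost
every $\tau$. Thus $\lambda\neq0$ and $\eta$ is a point mass. Since
$L(\lambda)>0$, the vanishing of the first term gives $E=E_*$. Hence
$\eta=\delta_{E_*}$.
\end{proof}

\begin{remark}
The function $\lambda\mapsto bG(\lambda E_*)$ is the characteristic function
of the critical single-delay equation. The curve $v\mapsto G(iv)$ passes
through $0$ at $v=\theta$, and $k$ is chosen so that $\{L=0\}$ is its tangent
line there. For $a=0$ the inequality $h\ge0$ reads
$\sin v\le\frac2\pi(v+\cos v)$. Integrating a pointwise inequality that is
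tight on the support of the extremal measure is the classical
Chebyshev--Markov method for moment problems; see \cite{KS}. The folding of
$v$ into $[0,\pi]$ also appears in the proof of \cite[Theorem 4.5]{BC}.
\end{remark}

\section{From roots to solutions}\label{sec:chart}

The next lemma is a form of the standard root criterion; compare
\cite[Chapter 3]{GLS}. We derive it from the Paley--Wiener theorem
\cite[Theorem 19.2]{Ru}: if $F$ is holomorphic on $\Re\lambda>0$ and
$\int_{\mathbb R}|F(\sigma+i\omega)|^2\,d\omega\le2\pi K^2$ for all
$\sigma>0$, then $F$ is the Laplace transform of a function of norm at most
$K$ in $L^2(0,\infty)$.

\begin{lemma}\label{lem:transfer}
If $D$ has no zero with $\Re\lambda\ge0$, then \eqref{eq:dde} is
asymptotically stable. If also \eqref{eq:tail} holds, it is exponentially
stable.
\end{lemma}

\begin{proof}
For the first claim put $\gamma=0$. For the second, note that $D$ is
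continuous and $D(\lambda)-\lambda$ is bounded on $\Re\lambda\ge-\nu$. The
zeros of $D$ there form a compact set, so we can fix $\gamma\in(0,\nu)$ such
that there are none with $\Re\lambda\ge-\gamma$. In both cases there is $c>0$
with
\[
|D(\lambda)|\ge c\,(1+|\lambda|)\qquad\text{for }\Re\lambda\ge-\gamma .
\]
Below, $C$ denotes constants independent of $\phi$. Write \eqref{eq:dde} as
\[
\dot x(t)+ax(t)+b\int_{[0,t]}x(t-\tau)\,d\eta(\tau)=f(t),\qquad
f(t)=-b\int_{(t,\infty)}\phi(t-\tau)\,d\eta(\tau).
\]
The function $e^{\gamma t}\eta((t,\infty))$ is bounded and integrable on
$(0,\infty)$. This follows from $E<\infty$ if $\gamma=0$, and from
\eqref{eq:tail} if $\gamma>0$. Hence $e^{\gamma t}f(t)$ has norm at most
$C\|\phi\|$ in both $L^1(0,\infty)$ and $L^2(0,\infty)$.

Gronwall's inequality gives $|x(t)|\le\|\phi\|e^{(|a|+|b|)t}$. So for large
$\Re\lambda$ we may take Laplace transforms and obtain
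\[
\hat x(\lambda)=\frac{\phi(0)+\hat f(\lambda)}{D(\lambda)} .
\]
The right side is holomorphic on $\Re\lambda>-\gamma$, where its modulus is
at most $C\|\phi\|/(1+|\lambda|)$. By the Paley--Wiener theorem and the
uniqueness of Laplace transforms, $y(t)=e^{\gamma t}x(t)$ satisfies
$\|y\|_{L^2(0,\infty)}\le C\|\phi\|$. Moreover,
\[
\dot y(t)=(\gamma-a)y(t)
-b\int_{[0,t]}y(t-\tau)e^{\gamma\tau}\,d\eta(\tau)+e^{\gamma t}f(t),
\]
so $\|\dot y\|_{L^2(0,\infty)}\le C\|\phi\|$ by Minkowski's inequality.
Therefore $y(t)^2=\phi(0)^2+2\int_0^t y\dot y$ is at most $C\|\phi\|^2$ and
has a limit as $t\to\infty$. The limit is $0$ because $y\in L^2(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chart}]
(a) By Lemma~\ref{lem:transfer} it suffices to exclude zeros of $D$ with
$\Re\lambda\ge0$. If $b>|a|$, Theorem~\ref{thm:main} does this. If
$a\ge|b|$, such a zero satisfies $|\lambda+a|\le|b|\le a$, which forces
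$\lambda=0$. But $D(0)=a+b>0$.

For (b) and (c), observe that a zero of $D$ with $\Re\lambda\ge0$ gives the
solution $\Re e^{\lambda t}$, which has bounded history and does not tend
to $0$.

(b) The function $v/\sin v$ increases from $1$ to $\infty$ on $(0,\pi)$, and
$bE\ge\theta/\sin\theta>1$. So $bE=v_1/\sin v_1$ for some
$v_1\in[\theta,\pi)$. Follow the real axis from $0$ to $\log(bE)$, and then
the arc
\[
z=\log\frac{bE\sin v}{v}+iv,\qquad 0<v\le v_1,
\]
which ends at $iv_1$. This path is continuous and lies in $\Re z\ge0$. Along
it the function $E\,D(z/E)=z+aE+bEe^{-z}$ is real. Its initial value is
$E(a+b)>0$ and its final value is $bE(\cos v_1-\cos\theta)\le0$, so it
vanishes somewhere on the path.

(c) We have $D(0)=a+b\le0$, and $D(\lambda)\to+\infty$ as
$\lambda\to+\infty$ along the real axis. So $D$ has a real zero
$\lambda\ge0$, which is positive if $a+b<0$.

Finally, suppose that \eqref{eq:dde} is asymptotically stable for
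$\delta_E$. By (c), $a+b>0$, so either $a\ge|b|$ or $b>|a|$. In the latter
case $E<E_*$ by (b). In both cases (a) applies to every $\eta$ with mean $E$.
\end{proof}

\end{document}
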